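\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\s{\subseteq}
\newcommand\sq{\sqsubseteq}
\newcommand\br{\blacktriangleright}
\newcommand\sd{\boxed{\diamondsuit}}
\newcommand\ch{\mathrm{CH}}
\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\nacc}{nacc}
\DeclareMathOperator{\suc}{succ}
\DeclareMathOperator{\add}{Add}
\DeclareMathOperator{\p}{P}

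\title{A short route to the proxy principle and to coherent Souslin trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E05; Secondary 03E35, 03E65}
\keywords{Souslin tree, coherent tree, proxy principle, square, diamond}

\begin{document}

\begin{abstract}
Brodsky and Rinot constructed a coherent $\kappa$-Souslin tree from a strong instance of their proxy principle, and derived that instance from several classical hypotheses. We give shorter proofs of both results. A single recursion obtains the proxy principle from $\diamondsuit(\omega_1)$, from square with built-in diamond, and from $\square_\lambda+2^\lambda=\lambda^+$ for $\lambda$ singular. In the last case, the proof passes through neither club guessing, nor the Ostaszewski square, nor square with built-in diamond.
\end{abstract}

\maketitle

\section{Introduction}

A $\kappa$-Souslin tree is a tree of height $\kappa$ without chains or antichains of size $\kappa$. Jensen \cite{Je} showed that in $L$ there is one for every regular uncountable $\kappa$ that is not weakly compact. The principles he isolated for this purpose, diamond and square, have since been used to build Souslin trees with many additional features, often by arguments tailored to one type of cardinal.

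Brodsky and Rinot \cite{BR} divided such arguments into two independent steps. One step builds the tree from a \emph{proxy principle}, uniformly in $\kappa$. The other derives the proxy principle from a classical hypothesis. For the strongest coherence relation, these steps are Proposition~2.5 and Corollary~1.10 of \cite{BR}, and we regard the pair as the main theorem of that paper.\footnote{Numbered references to \cite{BR} follow the arXiv version of January 2016.} Almost all of the difficulty is in the second step, and so is most of our simplification.

\subsection{The proxy principle}

Throughout, $\kappa$ is a regular uncountable cardinal, and ``regular'' includes ``infinite''. We write $E^\kappa_\theta$ for $\{\delta<\kappa\mid\cf(\delta)=\theta\}$, and $\ch_\lambda$ for $2^\lambda=\lambda^+$. The classical principles are recalled in the appendix.

Let $x$ be a set of ordinals. A \emph{limit point} of $x$ is an ordinal $\beta>0$ with $\sup(x\cap\beta)=\beta$; it may equal $\sup(x)$. The elements of $x$ that are limit points form $\acc(x)$. The other elements are \emph{isolated}, and form $\nacc(x)$. The element of $x$ in position $i$ is $x(i)$, and
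\[\suc_\sigma(x):=\{x(j+1)\mid j<\sigma,\ j+1<\otp(x)\}.\]
We write $x\sq y$ if $y$ end-extends $x$.

\begin{definition}
Let $\Gamma\s\acc(\kappa)$, and let $C_\delta$ be a club in $\delta$ for each $\delta\in\Gamma$. The sequence $\langle C_\delta\mid\delta\in\Gamma\rangle$:
\begin{itemize}
\item is \emph{coherent} if $\beta\in\Gamma$ and $C_\beta=C_\delta\cap\beta$ whenever $\delta\in\Gamma$ and $\beta\in\acc(C_\delta)$;
\item is \emph{$\chi$-bounded} if $\otp(C_\delta)\le\chi$ for all $\delta\in\Gamma$;
\item \emph{$\sigma$-hits $S$} if for every sequence $\langle A_\alpha\mid\alpha<\kappa\rangle$ of cofinal subsets of $\kappa$, stationarily many $\delta\in S\cap\Gamma$ satisfy
\[\sup\{\beta\in C_\delta\mid\suc_\sigma(C_\delta\setminus\beta)\s A_\alpha\}=\delta\quad\text{for all }\alpha<\delta.\]
\end{itemize}
\end{definition}

\begin{definition}[\cite{BR}]
$\p(\kappa,2,{\sq},\kappa,\mathcal S,2,\sigma)$ says that $\diamondsuit(\kappa)$ holds and some coherent sequence on $\acc(\kappa)$ $\sigma$-hits every member of $\mathcal S$. An eighth parameter $\mathcal E_\chi$ adds that the sequence is $\chi$-bounded. The principle $\boxtimes(\kappa)$ says that some coherent sequence on $\acc(\kappa)$ $\omega$-hits $\kappa$.
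\end{definition}

\subsection{The results}

\begin{mainthm}\leavevmode
\begin{enumerate}
\item[(A)] If $\boxtimes(\kappa)+\diamondsuit(\kappa)$ holds, then there is a normal, slim, prolific, coherent $\kappa$-Souslin tree.
\item[(B)] $\p(\kappa,2,{\sq},\kappa,\mathcal S,2,\omega)$ holds in each of these cases:
\begin{enumerate}
\item[(1)] $\kappa=\aleph_1$, $\diamondsuit(S)$ holds, and $\mathcal S=\{S\}$;
\item[(2)] $\kappa=\lambda^+$ for a singular $\lambda$, $\square_\lambda+\ch_\lambda$ holds, and $\mathcal S=\{E^\kappa_\theta\mid\theta<\kappa\text{ regular}\}$;
\item[(3)] $\kappa$ carries a square with built-in diamond (for instance, $\kappa=\lambda^+>\aleph_1$ and $\sd_\lambda$ holds), and $\mathcal S$ is as in \textup{(2)};
\item[(4)] $\kappa=\lambda^+$ for a regular uncountable $\lambda$, the universe is an $\add(\lambda,1)$-extension of a model of $\square_\lambda+\ch_\lambda+\lambda^{<\lambda}=\lambda$, and $\mathcal S$ consists of all stationary subsets of $E^\kappa_\lambda$.
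\end{enumerate}
In \textup{(1)--(3)}, the last parameter may be any $\sigma<\kappa$. In \textup{(4)}, it may be any $\sigma<\lambda$.
\item[(C)] Suppose that $\lambda=\aleph_0$ and $\diamondsuit(S)$ holds, or that $\lambda>\aleph_0$, $S=E^{\lambda^+}_{\cf(\lambda)}$, and either $\sd_\lambda$ or the hypothesis of \textup{(2)} holds. Then $\p(\lambda^+,2,{\sq},\lambda^+,\{S\},2,\sigma,\mathcal E_{\omega\cdot\lambda})$ holds for all $\sigma<\omega\cdot\lambda$.
\end{enumerate}
\end{mainthm}

Part~(A) is \cite[Proposition~2.5]{BR}. Part~(B) contains Clauses (1), (2), (3) and (6) of \cite[Corollary~1.10]{BR}, and Part~(C) gives the order-type bounds of Theorem~3.6 and Corollary~3.10 there. Beyond textbook material, the proof quotes only Shelah's theorem that $\ch_\lambda$ implies $\diamondsuit(\lambda^+)$ for uncountable $\lambda$.

The two remaining clauses of \cite[Corollary~1.10]{BR} concern inner models. Here, as there, they depend on results of fine structure, which we quote as Fact~\ref{fine} and do not reprove.

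\begin{cor}
$\p(\kappa,2,{\sq},\kappa,\{E^\kappa_\theta\mid\theta<\kappa\text{ regular}\},2,\omega)$ holds if $V$ is a Jensen-type extender model and $\kappa=\lambda^+$ with $\lambda$ not subcompact. It also holds if $V=L$ and $\kappa$ is not weakly compact.
\end{cor}
\begin{proof}
By Fact~\ref{fine}, one of (B)(1)--(3) applies.
\end{proof}

For inaccessible $\kappa$, this corollary is stated without proof in \cite[Fact~3.12]{BR}. Theorem~3.13 there obtains a weaker conclusion from the same quoted input that we use.

\subsection{Comparison with earlier work}

In \cite{BR}, the singular case is reached through three papers. Rinot first combines club guessing with an elimination argument to obtain the Ostaszewski square \cite{R1}. He then glues its clubs, by a recursion with three cases, into a $\sd_\lambda$-sequence \cite{R2}. Finally, \cite[Lemma~3.4 and Theorem~3.6]{BR} decode that sequence into a proxy sequence. The case $\kappa=\aleph_1$ requires a separate induction \cite[Lemma~3.5]{BR}, and the case of partial squares requires revisiting the whole chain \cite[Theorem~4.2]{BR}. We know of no shorter route in the later literature; see \cite{BR2} and the survey \cite{BRY}.

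Our simplification comes from predicting a \emph{function that extends clubs}, in place of the sets to be hit. The construction follows whichever functions are predicted, and does nothing else. Closure under these functions makes separate club guessing unnecessary. Reaching large order types becomes a single induction, and hitting $\kappa$ many sets becomes bookkeeping.

Several ingredients are borrowed. The idea of forming long clubs as unions of earlier ones is from \cite{R2}. The elimination argument in Claim~\ref{elim} is Shelah's \cite{Sh}, and was adapted to squares in \cite{R1}. The partition preceding it follows \cite{ASS,R1}. The bookkeeping in Corollary~\ref{hit}(2) is a form of that in \cite[Theorem~3.6]{BR}, and Proposition~\ref{cohen} streamlines the argument that \cite{BR} takes from \cite{R3}. In Part~(A) the gain is more modest. The tree has the same shape as in \cite{BR}, but predicting functions removes the principle $\diamondsuit(H_\kappa)$, the elementary submodels, and the reflection of antichains.

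\subsection{Organization of this paper}

Section~\ref{sec:tree} constructs the tree. Section~\ref{sec:guide} introduces guides and turns them into proxy sequences. Section~\ref{sec:sq} finds guides and completes the proof of the Main Theorem. Section~\ref{sec:partial} records the version for partial squares. Section~\ref{sec:app} is an appendix on the combinatorial principles.

\section{Constructing a coherent Souslin tree}\label{sec:tree}

Whenever $\diamondsuit(\kappa)$ holds, we fix a bijection $z:\kappa\to H_\kappa$. It lets us predict functions.

\begin{lemma}\label{code}
Let $F\s H_\kappa$ be a function whose domain has fewer than $\kappa$ elements of each rank, and let $X:=z^{-1}[F]$. Then $z[X\cap\xi]=F\restriction V_\xi\s V_\xi$ for club many $\xi<\kappa$.
\end{lemma}
\begin{proof}
As $\xi$ varies, each of $z[X\cap\xi]$, $F\restriction V_\xi$ and $F\cap V_\xi$ forms a continuous increasing chain of sets of size ${<}\kappa$ with union $F$. Any two such chains agree on a club.
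\end{proof}

Our tree will be a downward closed set $T\s{}^{<\kappa}\kappa$, ordered by inclusion. We write $T_\alpha$ for its $\alpha$th level and $T\restriction\alpha$ for $\bigcup_{\beta<\alpha}T_\beta$. Such a tree is:
\begin{itemize}
\item \emph{normal} if every node extends to all higher levels;
\item \emph{slim} if $|T_\alpha|\le\max\{\aleph_0,|\alpha|\}$ for all $\alpha$;
\item \emph{prolific} if $t{}^\smallfrown\langle i\rangle\in T$ for all $t\in T_\alpha$ and $i<\max\{\omega,\alpha\}$;
\item \emph{coherent} if any two nodes of the same level differ in finitely many places.
\end{itemize}

\begin{proof}[Proof of Part \textup{(A)}]
Let $\langle C_\alpha\mid\alpha\in\acc(\kappa)\rangle$ witness $\boxtimes(\kappa)$, and let $\langle Z_\gamma\mid\gamma<\kappa\rangle$ witness $\diamondsuit(\kappa)$. Let $Q$ be the set of finite partial functions $q$ from $\kappa$ to $\kappa$ such that $q(\xi)<\max\{\omega,\xi\}$ for all $\xi\in\dom(q)$. If $\dom(q)\s\dom(t)$, let $t*q$ be the result of overwriting $t$ by $q$.

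We recursively choose $b_\alpha\in\prod_{\xi<\alpha}\max\{\omega,\xi\}$ and put
\[T_\alpha:=\{b_\alpha*q\mid q\in Q,\ \dom(q)\s\alpha\},\]
maintaining that $b_\alpha\restriction\beta\in T_\beta$ for all $\beta<\alpha$. This alone makes $T:=\bigcup_{\alpha<\kappa}T_\alpha$ downward closed, slim, prolific and coherent. It also makes $T$ normal, since any $v\in T$ of height at most $\gamma$ has the extension
\[v^\gamma:=v\cup b_\gamma\restriction[\dom(v),\gamma)\in T_\gamma.\]

Let $b_0:=\emptyset$ and $b_{\alpha+1}:=b_\alpha{}^\smallfrown\langle0\rangle$. For limit $\alpha$, let $b_\alpha$ be the union of the following chain of nodes $t_\gamma\in T_\gamma$, for $\gamma\in C_\alpha$. At step $\gamma$, put $u:=\bigcup\{t_\beta\mid\beta\in C_\alpha\cap\gamma\}$.

$\br$ If $\gamma\in\acc(C_\alpha)$, let $t_\gamma:=u$. As $C_\gamma=C_\alpha\cap\gamma$, the steps taken so far are exactly those that defined $b_\gamma$. Hence $t_\gamma=b_\gamma\in T_\gamma$.

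$\br$ If $\gamma\in\nacc(C_\alpha)$ and $z[Z_\gamma]$ is a function sending $u$ to a node $v\in T\restriction\gamma$ that extends $u$, let $t_\gamma:=v^\gamma$.

$\br$ Otherwise, let $t_\gamma:=u^\gamma$.

Now let $A\s T$ be a maximal antichain. For $q\in Q$ and $u\in T$, there is a node $F_q(u)\supseteq u$ such that $F_q(u)*q$ is defined and extends a member of $A$. To find it, extend $u$ to a node $u'$ with $\dom(q)\s\dom(u')$. Pick $s\in T$ extending both $u'*q$ and a member of $A$, and take $u'\cup s\restriction[\dom(u'),\dom(s))$.

For limit $\gamma>\omega$ we have $T\cap V_\gamma=T\restriction\gamma$. So, by Lemma~\ref{code}, the set
\[B_q:=\{\gamma<\kappa\mid z[Z_\gamma]=F_q\restriction(T\restriction\gamma)\text{ and }F_q[T\restriction\gamma]\s T\restriction\gamma\}\]
is stationary. Enumerate $Q$ as $\langle q_i\mid i<\kappa\rangle$. For club many $\alpha$, every $q\in Q$ with $\dom(q)\s\alpha$ has an index below $\alpha$. By $\boxtimes(\kappa)$, we may thus fix $\alpha$ such that $\nacc(C_\alpha)$ meets $B_q$ for every such $q$.

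Consider a node $b_\alpha*q$ of $T_\alpha$. At a step $\gamma\in\nacc(C_\alpha)\cap B_q$, we made $b_\alpha$ extend a node of the form $F_q(u)$. Hence $b_\alpha*q$ extends a member of $A$. It follows that $A\s T\restriction(\alpha+1)$, so $|A|<\kappa$. Since every node of $T$ splits, a chain of size $\kappa$ would give an antichain of size $\kappa$. Thus $T$ is $\kappa$-Souslin.
\end{proof}

\section{From guides to the proxy principle}\label{sec:guide}

A guide is a coherent sequence with predictions attached along its clubs.

\begin{definition}
Let $S\s\Gamma\s\acc(\kappa)$. A \emph{guide for $S$} is a sequence $\langle(C_\delta,M_\delta,\ell_\delta)\mid\delta\in\Gamma\rangle$ such that:
\begin{enumerate}
\item[(G1)] $\langle C_\delta\mid\delta\in\Gamma\rangle$ is coherent;
\item[(G2)] $M_\delta\s\delta$, all points of $M_\delta$ are isolated, its limit points below $\delta$ lie in $\acc(C_\delta)$, and $\ell_\delta:M_\delta\to\mathcal P(\kappa)$;
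\item[(G3)] if $\beta\in\acc(C_\delta)$, then $M_\beta=M_\delta\cap\beta$ and $\ell_\beta=\ell_\delta\restriction\beta$;
\item[(G4)] for every $X\s\kappa$, club $E\s\kappa$ and regular $\theta<\kappa$, there is $\delta\in S$ such that $M_\delta$ is cofinal in $\delta$, has order type $\theta$, and consists of $(X,E)$-correct points.
\end{enumerate}
Here $\xi\in M_\delta$ is \emph{$(X,E)$-correct} if $\xi\in E$ and $\ell_\delta(\xi)=X\cap\xi$. The guide is \emph{$\chi$-bounded} if $\langle C_\delta\mid\delta\in\Gamma\rangle$ is.
\end{definition}

Every guide is $\kappa$-bounded. When $S=\Gamma$, we can verify (G4) by finding some $M_\delta$ of order type at least $\theta$ whose first $\theta$ points are correct. Indeed, by (G2) and (G3), the supremum of these points is then as required.

\begin{definition}
A \emph{rule} is a function $A$ assigning a cofinal subset of $\kappa$ to each bounded subset of $\kappa$. A set $x$ \emph{obeys} $A$ if $\beta\in A(x\cap\beta)$ for every $\beta\in\nacc(x)$.
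\end{definition}

\begin{thm}\label{engine}
Suppose that $\diamondsuit(\kappa)$ holds, $\chi\le\kappa$ is a nonzero limit ordinal, and there is a $\chi$-bounded guide for $S$ with index set $\Gamma$. Then there is a $\chi$-bounded coherent sequence $\langle D_\delta\mid\delta\in\Gamma\rangle$ such that, for every rule $A$:
\begin{enumerate}
\item if $\chi<\kappa$, then for stationarily many $\delta\in S$, the set $D_\delta$ obeys $A$ and has order type $\chi$;
\item if $\chi=\kappa$ and $\theta<\kappa$ is regular, then for stationarily many $\delta\in S\cap E^\kappa_\theta$, the set $D_\delta$ obeys $A$ and has order type $\delta$.
\end{enumerate}
\end{thm}
\begin{proof}
We define $D_\delta$ by recursion on $\delta\in\Gamma$. Call a bounded set $p\s\kappa$ a \emph{stem} if:
\begin{itemize}
\item $\otp(p)<\chi$, and $p$ contains all its limit points below $\sup(p)$;
\item every limit point $\beta$ of $p$ lies in $\Gamma$ and satisfies $p\cap\beta=D_\beta$.
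\end{itemize}
At stage $\delta$, this notion already makes sense for all $p$ with $\sup(p)<\delta$.

The \emph{run at $\delta$} tries to assign a stem $p_\xi$ to each $\xi\in M_\delta$, in increasing order. On reaching $\xi$, put
\begin{equation}\label{triple}
i:=\otp(M_\delta\cap\xi),\qquad u:=\bigcup\{p_\zeta\mid\zeta\in M_\delta\cap\xi\},\qquad\eta:=\sup(M_\delta\cap\xi).
\end{equation}
If $z[\ell_\delta(\xi)]$ is a function that sends $(i,u,\eta)$ to a stem $p$ with $u\sq p$ and $\eta<\sup(p)<\xi$, let $p_\xi:=p$. Otherwise, the run stops. Let $s_\delta$ be the supremum of those $\xi$ for which $p_\xi$ is defined, and put
\[D_\delta:=\begin{cases}\bigcup_{\xi\in M_\delta}p_\xi,&\text{if }s_\delta=\delta;\\ C_\delta\setminus s_\delta,&\text{if }s_\delta<\delta.\end{cases}\]
By (G3), for $\beta\in\acc(C_\delta)$, the run at $\beta$ is the part of the run at $\delta$ below $\beta$.

\begin{claim}\label{coh}
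$\langle D_\delta\mid\delta\in\Gamma\rangle$ is a $\chi$-bounded coherent sequence of clubs.
\end{claim}
\begin{proof}
$\br$ If $s_\delta<\delta$, then $D_\delta$ is a tail of $C_\delta$. Any $\beta\in\acc(D_\delta)$ is a point of $\acc(C_\delta)$ above $s_\delta$. Hence $s_\beta=s_\delta$ and $D_\beta=D_\delta\cap\beta$.

$\br$ If $s_\delta=\delta$, then $D_\delta$ is cofinal in $\delta$. It is the union of a $\sq$-chain of stems, so its order type is at most $\chi$. A limit point $\beta<\delta$ of $D_\delta$ lies below $\sup(p_\xi)$ for some $\xi$. Hence $\beta\in p_\xi\cap\Gamma$ and $D_\delta\cap\beta=p_\xi\cap\beta=D_\beta$.
\end{proof}

In particular, every $D_\delta$ of order type ${<}\chi$ is a stem. Conversely, every stem is either finite or the union of some $D_\beta$ with a finite set, as one sees by looking at its largest limit point. So there are fewer than $\kappa$ stems of each rank.

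Fix a rule $A$, and call a set \emph{obedient} if it obeys $A$. The theorem is the case $\rho=\chi$, $p=\emptyset$ of the next claim.

\begin{claim}
Let $\rho\le\chi$ be a nonzero limit ordinal, let $p$ be an obedient stem with $\otp(p)<\rho$, and let $E\s\kappa$ be a club. If $\rho<\kappa$, let $\theta:=\cf(\rho)$. If $\rho=\kappa$, let $\theta<\kappa$ be any regular cardinal.

Then there is $\delta\in S\cap E\cap E^\kappa_\theta$ such that $D_\delta$ is an obedient end-extension of $p$. Its order type is $\rho$ if $\rho<\kappa$, and $\delta$ if $\rho=\kappa$.
\end{claim}
\begin{proof}
We use induction on $\rho$. Let $P$ be the set of obedient stems of order type ${<}\rho$ that end-extend $p$.

Given $\varepsilon<\rho$ and $\eta<\kappa$, each $u\in P$ has an end-extension in $P$ with order type ${>}\varepsilon$ and supremum ${>}\eta$. Indeed, write $\varepsilon=\rho'+n$, where $\rho'$ is zero or a limit and $n<\omega$. If $\otp(u)<\rho'$, use the induction hypothesis to extend $u$ to an obedient stem of order type $\rho'$. Then adjoin the supremum, if it is a limit point. Finally, adjoin $n+1$ further points above $\eta$, each chosen according to $A$.

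If $\rho<\kappa$, fix an increasing sequence $\langle\rho_i\mid i<\theta\rangle$ cofinal in $\rho$. By the preceding paragraph, there is a function
\[F:\theta\times(P\cup\{\emptyset\})\times\kappa\to P\]
such that $F(i,u,\eta)$ end-extends $u$, has supremum above $\eta$, and has order type above $\rho_i$ (if $\rho<\kappa$) or above $\eta$ (if $\rho=\kappa$). Let $X:=z^{-1}[F]$. Shrink $E$ to a club of limit ordinals that satisfy the conclusion of Lemma~\ref{code}, and let $\delta$ be given by (G4) for $X$, $E$ and $\theta$. Then $\delta\in S\cap E\cap E^\kappa_\theta$.

We show by induction on $\xi\in M_\delta$ that $p_\xi=F(i,u,\eta)$, with $i,u,\eta$ as in \eqref{triple}. First, $u\in P\cup\{\emptyset\}$. This is clear unless $i$ is a nonzero limit. In that case $\eta\in\acc(C_\delta)$ by (G2), so $s_\eta=\eta$ and $u=D_\eta$. As $u$ is the union of a $\sq$-chain in $P$ of length $i<\cf(\rho)$, it is obedient and has order type ${<}\rho$. Thus $u\in P$.

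Next, $\eta<\xi$ because $\xi$ is isolated in $M_\delta$. Since $u\s\eta$ and $i\le\eta+1$, we get $(i,u,\eta)\in V_\xi$. The point $\xi$ is correct, so
\[z[\ell_\delta(\xi)]=F\restriction V_\xi\s V_\xi.\]
Hence $F(i,u,\eta)$ is bounded below $\xi$, and the run accepts it as $p_\xi$.

Therefore $s_\delta=\delta$, and $D_\delta$ is the union of the $p_\xi$. It is obedient, it end-extends $p$, and the choice of $F$ gives it the stated order type.
\end{proof}
This completes the proof of the theorem.
\end{proof}

\begin{cor}\label{hit}
Suppose that $\diamondsuit(\kappa)$ holds and there is a guide for $S$ with index set $\Gamma$.
\begin{enumerate}
\item Some coherent sequence on $\Gamma$ $\sigma$-hits $S\cap E^\kappa_\theta$ for all $\sigma<\kappa$ and all regular $\theta<\kappa$.
\item If $\kappa=\lambda^+$ and the guide is $\chi$-bounded for $\chi:=\omega\cdot\lambda$, then some $\chi$-bounded coherent sequence on $\Gamma$ $\sigma$-hits $S\cap E^\kappa_{\cf(\lambda)}$ for all $\sigma<\chi$.
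\end{enumerate}
\end{cor}
\begin{proof}
Apply Theorem~\ref{engine}, with $\chi:=\kappa$ in Clause~(1). Let $\langle A_\alpha\mid\alpha<\kappa\rangle$ and $\sigma$ be given. We may assume that $\sigma$ is a nonzero limit ordinal. The \emph{$k$th block} of a set of ordinals consists of its points in positions $[\sigma\cdot k,\sigma\cdot(k+1))$. If the isolated points of the $k$th block of $D_\delta$ lie in $A_\alpha$, then its first point $\beta$ satisfies $\suc_\sigma(D_\delta\setminus\beta)\s A_\alpha$. So we need cofinally many such blocks for each $\alpha<\delta$. For a bounded $u\s\kappa$, let $k(u)$ be the $k$ with $\sigma\cdot k\le\otp(u)<\sigma\cdot(k+1)$.

(1) Fix $\psi:\kappa\to\kappa$ with all fibres cofinal, and let $A(u):=A_{\psi(k(u))}$. For club many $\delta$, we have $\sigma\cdot\delta=\delta$ and $\sup(\psi^{-1}\{\alpha\}\cap\delta)=\delta$ for all $\alpha<\delta$. Any such $\delta$ for which $D_\delta$ obeys $A$ and has order type $\delta$ is as required.

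(2) Here $\sigma\cdot\lambda=\chi$. Fix $\psi:\lambda\to\chi\times\lambda$ with all fibres of size $\lambda$, and fix surjections $e_\gamma:\lambda\to\gamma+1$ for $\gamma<\kappa$. If $k(u)<\lambda$ and $\psi(k(u))=(i,j)$ with $i<\otp(u)$, let $A(u):=A_{e_{u(i)}(j)}$. Otherwise, let $A(u):=A_0$.

Suppose that $D_\delta$ obeys $A$ and has order type $\chi$. Then $\cf(\delta)=\cf(\lambda)$. Every $\alpha<\delta$ is of the form $e_{D_\delta(i)}(j)$. For each of the $\lambda$ many $k$ with $\psi(k)=(i,j)$ and $\sigma\cdot k>i$, the isolated points of the $k$th block lie in $A_\alpha$.
\end{proof}

\begin{remark}
The supplementary assertions of \cite[Theorem~3.6]{BR} follow from a small change to the rule in (2). Fix $f:\kappa\to\kappa$ with all fibres cofinal. Given $\varsigma<\kappa$ and a club $E$, redefine $A(\emptyset):=f^{-1}\{\varsigma\}$. For $u\neq\emptyset$, remove from $A(u)$ all ordinals up to and including $\min(E\setminus(\sup(u)+1))$. Put $h(\delta):=f(\min(D_\delta))$, and then delete the minimum of every $D_\delta$.

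Coherence is preserved, and $h(\beta)=h(\delta)$ for $\beta\in\acc(D_\delta)$. At the ordinal $\delta$ found above, $h(\delta)=\varsigma$, $\nacc(D_\delta)\s\bigcup_{\alpha<\delta}A_\alpha$, and a point of $E$ lies between any two points of $D_\delta$. Each $A_\alpha$ with $\alpha<\delta$ still receives $\lambda$ many blocks that begin at points of $\acc(D_\delta)$.
\end{remark}

\section{\texorpdfstring{The coherence relation $\sq$}{Full coherence}}\label{sec:sq}

Two of our hypotheses give guides immediately.

\begin{lemma}\label{g1}
If $S\s\omega_1$ and $\diamondsuit(S)$ holds, then there is an $\omega$-bounded guide for $S\cap\acc(\omega_1)$ with index set $\acc(\omega_1)$.
\end{lemma}
\begin{proof}
Use $\diamondsuit(S)$ to fix subsets $X_\delta,Y_\delta$ of $\delta$, for $\delta<\omega_1$, that predict every pair of subsets of $\omega_1$ on a stationary subset of $S$. For limit $\delta$, let $C_\delta=M_\delta$ be a cofinal subset of $\delta$ of order type $\omega$, chosen inside $Y_\delta$ when possible. Let $\ell_\delta(\xi):=X_\delta\cap\xi$. Clauses (G1)--(G3) are trivial. For (G4), take $\delta\in S\cap\acc(E)$ at which $(X,E)$ is predicted.
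\end{proof}

\begin{lemma}\label{g2}
If $\langle(C_\delta,X_\delta)\mid\delta\in\acc(\kappa)\rangle$ is a square with built-in diamond, then $\diamondsuit(\kappa)$ holds, and there is a guide for $\acc(\kappa)$ with the same clubs $C_\delta$.
\end{lemma}
\begin{proof}
Let $M_\delta:=\nacc(\acc(C_\delta))$ and $\ell_\delta(\xi):=X_\delta\cap\xi$. Clauses (G1)--(G3) follow from coherence. Given $X,E,\theta$, take $\delta$ as in Definition~\ref{sqd}. Then $M_\delta$ has order type at least $\theta$ and all its points are correct, which gives (G4). Also, $\beta:=\min(M_\delta)$ lies in $E$ and satisfies $X_\beta=X\cap\beta$, which gives $\diamondsuit(\kappa)$.
\end{proof}

\begin{thm}\label{g3}
Let $\kappa=\lambda^+$ with $\lambda$ singular, and assume $\diamondsuit(\kappa)$. Suppose that $\langle C_\delta\mid\delta\in\Gamma\rangle$ is coherent and $\lambda$-bounded, and that for some $\mu<\lambda$, the set $\Gamma$ contains all limit ordinals below $\kappa$ of cofinality at least $\mu$. Then there is a $\lambda$-bounded guide for $\Gamma$ with index set $\Gamma$.
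\end{thm}
\begin{proof}
We first divide $\Gamma$ into classes. Fix a club $\Lambda\s\lambda$ of order type $\cf(\lambda)$ with $0\in\Lambda$. For $\delta\in\Gamma$, let $\varepsilon:=\otp(C_\delta)$ and $j:=\sup(\Lambda\cap\varepsilon)$.

$\br$ If $j<\varepsilon$, put $\delta$ in class $j$ and replace $C_\delta$ by $C_\delta\setminus C_\delta(j)$.

$\br$ If $j=\varepsilon$, put $\delta$ in class $*$ and replace $C_\delta$ by $\{C_\delta(i)\mid i\in\Lambda\cap\varepsilon\}$.

In both cases, an accumulation point $\beta$ of the new $C_\delta$ falls into the same class as $\delta$, and its new club is $C_\delta\cap\beta$. Thus $\Gamma$ is split into at most $\cf(\lambda)$ classes. On each class, the new sequence is coherent and its order types are bounded below $\lambda$.

\begin{claim}\label{elim}
Suppose that $\Delta$ is a class, $\theta>\cf(\lambda)$ is regular, and $\Delta\cap E^\kappa_\theta$ is stationary. Then there are $M_\delta,\ell_\delta$, for $\delta\in\Delta$, that satisfy \textup{(G2)} and \textup{(G3)} and have the following property. For every $X\s\kappa$ and club $E\s\kappa$, some $M_\delta$ has order type at least $\theta$, and its first $\theta$ points are $(X,E)$-correct.
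\end{claim}
\begin{proof}
Fix injections $f_\gamma:\gamma\to\lambda$ for $\gamma<\kappa$. For $\delta\in\Delta$ and $k<\lambda$, let
\[N^k_\delta:=\{\xi<\delta\mid f_{\min(C_\delta\setminus(\xi+1))}(\xi)<k\}.\]
These sets increase with $k$ and have union $\delta$. Moreover, $|N^k_\delta|\le|C_\delta|\cdot|k|<\lambda$, and $N^k_\beta=N^k_\delta\cap\beta$ for $\beta\in\acc(C_\delta)$.

By $\diamondsuit(\kappa)$, fix $\langle Z^\tau_\xi\mid\tau<\lambda,\ \xi<\kappa\rangle$ such that for every sequence $\langle X_\tau\mid\tau<\lambda\rangle$ of subsets of $\kappa$, stationarily many $\xi$ satisfy $Z^\tau_\xi=X_\tau\cap\xi$ for all $\tau<\lambda$. Fix also $\pi:\lambda\to\lambda$ with all fibres of size $\lambda$.

We make $\lambda$ attempts. Suppose that each attempt $\upsilon<\tau$ has failed, as witnessed by a pair $(X_\upsilon,E_\upsilon)$, and put
\[B_\tau:=\{\xi<\kappa\mid\xi\in E_\upsilon\text{ and }Z^\upsilon_\xi=X_\upsilon\cap\xi\text{ for all }\upsilon<\tau\}.\]
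For attempt $\tau<\lambda$, write $Y_\delta:=B_\tau\cap N^{\pi(\tau)}_\delta$, and let
\[M^\tau_\delta:=\{\min(Y_\delta\setminus(\gamma+1))\mid\gamma\in C_\delta,\ Y_\delta\nsubseteq\gamma+1\},\qquad\ell^\tau_\delta(\xi):=Z^\tau_\xi.\]
If $\xi\in M^\tau_\delta$ arises from $\gamma\in C_\delta$, then $\sup(M^\tau_\delta\cap\xi)\le\gamma<\xi$. So $\xi$ is isolated, and every limit point of $M^\tau_\delta$ is a limit point of $C_\delta$. This is (G2). Clause (G3) holds because $Y_\beta=Y_\delta\cap\beta$ for $\beta\in\acc(C_\delta)$. If this attempt has the required property, we are done. Otherwise, let $(X_\tau,E_\tau)$ witness its failure.

Suppose that all attempts fail. Then $B_\lambda$ is stationary, so it has a limit point $\delta\in\Delta\cap E^\kappa_\theta$. As $\cf(\delta)>\cf(\lambda)$, there is $k<\lambda$ such that $B_\lambda\cap N^k_\delta$ is cofinal in $\delta$. Consider any $\tau$ with $\pi(\tau)=k$. The set $M^\tau_\delta$ is cofinal in $\delta$, so its order type is at least $\theta$. Since attempt $\tau$ failed, some point of $M^\tau_\delta$ is not $(X_\tau,E_\tau)$-correct. That point lies in
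\[N^k_\delta\cap(B_\tau\setminus B_{\tau+1}).\]
These sets are pairwise disjoint, and there are $\lambda$ many such $\tau$. This contradicts $|N^k_\delta|<\lambda$.
\end{proof}

For every sufficiently large regular $\theta<\lambda$, we have $E^\kappa_\theta\s\Gamma$, so some class has stationary intersection with $E^\kappa_\theta$. A given class does so for only boundedly many $\theta$, because its order types are bounded below $\lambda$. Hence we can assign distinct classes to the members of a cofinal set of regular $\theta<\lambda$. Apply the claim to each of these classes, and let $M_\delta:=\emptyset$ on the others. Every regular cardinal below $\kappa$ is below $\lambda$, so (G4) follows.
\end{proof}

The Cohen extension is best handled directly.

\begin{prop}\label{cohen}
Let $\lambda$ be regular and uncountable, let $\kappa=\lambda^+$, and suppose that $W\models\square_\lambda+\lambda^{<\lambda}=\lambda$. If $g:\lambda\to\lambda$ is Cohen generic over $W$, then in $W[g]$ some $\square_\lambda$-sequence $\sigma$-hits every stationary subset of $E^\kappa_\lambda$, for all $\sigma<\lambda$.
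\end{prop}
\begin{proof}
The forcing preserves cofinalities. In $W$, fix a $\square_\lambda$-sequence $\langle C_\delta\mid\delta\in\acc(\kappa)\rangle$ and surjections $e_\gamma:\lambda\to\gamma$ with $e_\gamma(0)=0$, for $0<\gamma<\kappa$. Call $[C_\delta(i),C_\delta(i+1))$ the $i$th \emph{gap} of $C_\delta$. For each $i<\otp(C_\delta)$, put $e_{C_\delta(i+1)}(g(i))$ into $M_\delta$ if it lies in the $i$th gap. Let $D_\delta$ be the closure of $M_\delta$ in $\delta$ if $\sup(M_\delta)=\delta$, and let $D_\delta:=C_\delta\setminus\sup(M_\delta)$ otherwise.

The set $M_\delta$ has at most one point in each gap. So $\otp(D_\delta)\le\lambda$, and every $\beta\in\acc(D_\delta)$ lies in $\acc(C_\delta)$. For such $\beta$ we have $M_\beta=M_\delta\cap\beta$, and hence $D_\beta=D_\delta\cap\beta$ in either case.

Let $\sigma<\lambda$ be a nonzero limit ordinal. Suppose that $A\in W$ is cofinal in $\kappa$ and that $\delta\in E^\kappa_\lambda$ is a limit point of $A$. Then $\otp(C_\delta)=\lambda$, and cofinally many gaps meet $A$. Given a condition $s\in{}^{<\lambda}\lambda$ and $\eta<\delta$, choose a set $I\s\lambda\setminus\dom(s)$ of order type $\sigma$ whose gaps lie above $\eta$ and meet $A$. Extend $s$ to domain $\sup(I)$, selecting a point of $A$ in the $i$th gap for $i\in I$, and using the value $0$ elsewhere. This forces that for some $\beta\in M_\delta$ above $\eta$, the first $\sigma$ points of $M_\delta\setminus\beta$ lie in $A$. By genericity,
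\[\sup\{\beta\in D_\delta\mid\suc_\sigma(D_\delta\setminus\beta)\s A\}=\delta.\]

Finally, let $\langle A_\alpha\mid\alpha<\kappa\rangle\in W[g]$ be a sequence of cofinal sets. The forcing has size $\lambda$, so each $A_\alpha$ has a cofinal subset $A'_\alpha\in W$. Club many $\delta$ are limit points of $A'_\alpha$ for all $\alpha<\delta$, and every such $\delta$ of cofinality $\lambda$ is as required.
\end{proof}

\begin{proof}[Proof of Parts \textup{(B)} and \textup{(C)}]
In (B)(1), Lemma~\ref{g1} gives a guide. In (B)(2), Fact~\ref{shelah} gives $\diamondsuit(\kappa)$, and Theorem~\ref{g3} gives a guide. In (B)(3), Lemma~\ref{g2} gives both. Now apply Corollary~\ref{hit}(1). Under the hypotheses of (C), these guides are $\omega\cdot\lambda$-bounded, so Corollary~\ref{hit}(2) applies. In (B)(4), the forcing has size $\lambda$ and so preserves $\ch_\lambda$. Thus Fact~\ref{shelah} and Proposition~\ref{cohen} finish the proof.
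\end{proof}

\section{\texorpdfstring{The coherence relation $\sq_\mu$}{Partial coherence}}\label{sec:partial}

Since we have allowed arbitrary index sets $\Gamma$, we also recover \cite[Theorem~4.2(3)]{BR}. The proxy principle with $\sq_\mu$ in place of $\sq$ waives coherence for those clubs that have order type ${<}\mu$ and whose isolated points are all successor ordinals.

\begin{cor}
Suppose that $\lambda$ is singular, $\mu<\lambda$ is regular, and $\boxminus_{\lambda,\ge\mu}+\ch_\lambda$ holds. Then $\p(\lambda^+,2,{\sq_\mu},\lambda^+,\{E^{\lambda^+}_{\cf(\lambda)}\},2,\sigma,\mathcal E_\lambda)$ holds for all $\sigma<\lambda$.
\end{cor}
\begin{proof}
Take a $\boxminus_{\lambda,\ge\mu}$-sequence, and let $\Gamma$ consist of its indices and the accumulation points of its clubs. Whenever $\beta\in\acc(C_\delta)$ for an original club $C_\delta$, define or redefine $C_\beta$ to be $C_\delta\cap\beta$. This does not depend on $\delta$, and it yields a $\lambda$-bounded coherent sequence on $\Gamma$. Apply Fact~\ref{shelah}, Theorem~\ref{g3} and Corollary~\ref{hit}(2). Each limit $\delta\notin\Gamma$ has cofinality ${<}\mu$. Give it a club of order type $\cf(\delta)$ whose isolated points are successor ordinals.
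\end{proof}

\section{Appendix: Combinatorial principles}\label{sec:app}

\begin{definition}[Jensen \cite{Je}]
For $S\s\kappa$, $\diamondsuit(S)$ says that there are $Z_\xi\s\xi$, for $\xi\in S$, such that $\{\xi\in S\mid Z_\xi=X\cap\xi\}$ is stationary for every $X\s\kappa$. The principle $\square_\lambda$ says that there is a $\lambda$-bounded coherent sequence on $\acc(\lambda^+)$.
\end{definition}

\begin{fact}[Shelah \cite{Sh}]\label{shelah}
If $\lambda$ is uncountable and $2^\lambda=\lambda^+$, then $\diamondsuit(\lambda^+)$ holds.
\end{fact}

\begin{definition}[Baumgartner; see \cite{BR}]
$\boxminus_{\lambda,\ge\mu}$ says that there are clubs $C_\delta\s\delta$ of order type at most $\lambda$, for $\delta<\lambda^+$ of cofinality at least $\mu$, such that $C_\delta\cap\beta=C_{\delta'}\cap\beta$ whenever $\beta\in\acc(C_\delta)\cap\acc(C_{\delta'})$.
\end{definition}

\begin{definition}[After Gray \cite{Gr} and \cite{ASS}]\label{sqd}
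A \emph{square with built-in diamond} on $\kappa$ is a sequence $\langle(C_\delta,X_\delta)\mid\delta\in\acc(\kappa)\rangle$ such that:
\begin{itemize}
\item $\langle C_\delta\mid\delta\in\acc(\kappa)\rangle$ is coherent, $X_\delta\s\delta$, and $X_\beta=X_\delta\cap\beta$ for $\beta\in\acc(C_\delta)$;
\item for every $X\s\kappa$, club $E\s\kappa$ and regular $\theta<\kappa$, there is $\delta$ with $X_\delta=X\cap\delta$, $\acc(C_\delta)\s E$ and $\otp(\acc(C_\delta))\ge\theta$.
\end{itemize}
For uncountable $\lambda$, the principle $\sd_\lambda$ says that there is such a sequence on $\lambda^+$ that is $\lambda$-bounded and satisfies the second clause also for $\theta=\lambda$.
\end{definition}

\begin{fact}\label{fine}\leavevmode
\begin{enumerate}
\item In a Jensen-type extender model, including $L$, both \textup{GCH} and $\diamondsuit(\omega_1)$ hold. If $\lambda$ is not subcompact, then $\square_\lambda$ holds \cite[Theorem~0.1]{SZ}. If $\lambda$ is moreover regular and uncountable, then $\sd_\lambda$ holds \cite[Theorem~2.3]{Ky}. No cardinal is subcompact in $L$.
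\item In $L$, every inaccessible cardinal that is not weakly compact carries a square with built-in diamond.
\end{enumerate}
\end{fact}

We take Clause~(2) from the opening of the proof of \cite[Theorem~3.13]{BR}, where it is described as implicit in \cite[\S2]{ASS}, following \cite[Theorem~3.2]{Sh2}. The Main Theorem does not use Fact~\ref{fine}.

\begin{thebibliography}{99}

\bibitem{ASS} U.~Abraham, S.~Shelah and R.~M. Solovay, \emph{Squares with diamonds and Souslin trees with special squares}, Fund. Math. 127 (1987), 133--162.

\bibitem{BR} A.~M. Brodsky and A.~Rinot, \emph{A microscopic approach to Souslin-tree constructions, Part I}, Ann. Pure Appl. Logic 168 (2017), 1949--2007; arXiv:1601.01821.

\bibitem{BR2} A.~M. Brodsky and A.~Rinot, \emph{A microscopic approach to Souslin-tree construction, Part II}, Ann. Pure Appl. Logic 172 (2021), 102904.

\bibitem{BRY} A.~M. Brodsky, A.~Rinot and S.~Yadai, \emph{Proxy principles in combinatorial set theory}, arXiv:2403.14815.

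\bibitem{Gr} C.~W. Gray, \emph{Iterated forcing from the strategic point of view}, Ph.D. thesis, University of California, Berkeley, 1980.

\bibitem{Je} R.~B. Jensen, \emph{The fine structure of the constructible hierarchy}, Ann. Math. Logic 4 (1972), 229--308.

\bibitem{Ky} K.~Kypriotakis, Ph.D. thesis, University of California, Irvine; MR2713313.

\bibitem{R1} A.~Rinot, \emph{The Ostaszewski square, and homogeneous Souslin trees}, Israel J. Math. 199 (2014), 975--1012.

\bibitem{R2} A.~Rinot, \emph{Putting a diamond inside the square}, Bull. Lond. Math. Soc. 47 (2015), 436--442.

\bibitem{R3} A.~Rinot, \emph{Chromatic numbers of graphs -- large gaps}, Combinatorica 35 (2015), 215--233.

\bibitem{SZ} E.~Schimmerling and M.~Zeman, \emph{Characterization of $\square_\kappa$ in core models}, J. Math. Log. 4 (2004), 1--72.

\bibitem{Sh2} S.~Shelah, \emph{Incompactness for chromatic numbers of graphs}, in: A Tribute to Paul Erd\H{o}s, Cambridge University Press, 1990, 361--371.

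\bibitem{Sh} S.~Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. 138 (2010), 2151--2161.

\end{thebibliography}

\end{document}
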